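# A short proof of cancellation beyond the Weyl barrier for GL(2) exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holowinsky, Munshi and Qi obtained cancellation in sums of cusp form coefficients of length $N$, twisted by a logarithmic or monomial phase of size $T=N^\beta$, for $\beta$ up to $1.63651\ldots$. We give a short proof of the bound $N^{11/16}T^{3/16}$. It implies their main theorem and is non-trivial up to $\beta=5/3$. The proof uses the unfolding of a Poincaré series, Poisson summation, stationary phase in one variable, and van der Corput's second derivative test.

## 1. Introduction

Write $e(z)=e^{2\pi iz}$. Let
$$g(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz)$$
be a holomorphic cusp form of weight $k$ for $\Gamma=\Gamma_1(D)$. This includes all newforms of level $D$ with any nebentypus. Let $V$ be smooth and supported in $[1,2]$, with $V^{(j)}\ll_j1$ for all $j\ge0$. We study
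$$S=\sum_{n\ge1}\lambda(n)\,e\big(T\phi(n/N)\big)\,V(n/N),\qquad N>1,\quad T=N^\beta .$$
There are two main examples.

- The *logarithmic case* is $\phi(y)=(\log y)/2\pi$ and $T=t$. The twist is then $n^{it}$, up to a constant of modulus one.
- The *monomial case* is $\phi(y)=\alpha y^\beta$, with $\beta$ and the real number $\alpha\neq0$ fixed. The twist is then $e(\alpha n^\beta)$.

### Known results

The trivial bound is $S\ll N$. The Weyl bound $S\ll N^{1/2}T^{1/3+\varepsilon}$ improves on it for $1<\beta<3/2$. It is due to Jutila [J] for level one, and to Aggarwal, Holowinsky, Lin and Qi [AHLQ] for general level. Holowinsky, Munshi and Qi passed the barrier $\beta=3/2$ with the following result.

**Theorem HMQ** ([HMQ, Theorem 1.1]). *Let $g$ be a newform. In the logarithmic and monomial cases,*
$$S\ll N^{\frac{115}{188}}\,T^{\frac{139}{564}+\varepsilon}\qquad\text{for }\ \tfrac{115}{79}\le\beta<\tfrac{219}{139},\tag{1}$$
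$$S\ll N^{\frac{2763}{3758}}\,T^{\frac{304}{1879}+\varepsilon}\qquad\text{for }\ \tfrac{4311}{2791}\le\beta<\tfrac{995}{608}.\tag{2}$$
*In the monomial case, $\beta=3/2$ is excluded from (1), and eight rational values of $\beta$ are excluded from (2). In the logarithmic case, the bounds are uniform for $\beta$ bounded away from the upper endpoints.*

Their proof starts from the Bessel $\delta$-method and Voronoi summation. Two-dimensional stationary phase then leads to a double exponential sum. To estimate it, they develop two new two-dimensional van der Corput methods. The bound (2) takes the seven-step process $ABABABA$, together with Bourgain's exponent pair [B], which rests on decoupling.

For level one, Holowinsky, Munshi, Sharma and Streipel [HMSS] have since obtained a sub-Weyl bound for $L(\frac12+it,g)$ by refining the trivial delta method. Their Theorem 3 estimates $S$ in the logarithmic case, with a view to $N$ near $t^{2/3}$. I have not compared its exponents with those below, and I claim no numerical record in that case. I know of no earlier proof of the full Theorem HMQ other than the original one.

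### What is new

The contribution of this paper is a short proof of the following theorem, which is stronger than Theorem HMQ.

**Theorem 1.** *Let $\phi:(0,\infty)\to\mathbb R$ be smooth, and suppose that*
$$\phi''(y)\ne0\quad\text{and}\quad\phi''(y)+2y\phi'''(y)\neq0\qquad\text{for all }y>0.\tag{3}$$
*Then, for $N^{9/7}\le T\le N^{5/3}$,*
$$S\ll N^{11/16}\,T^{3/16}.$$
*The implied constant depends only on $g$, $\phi$ and the bounds for the derivatives of $V$.*

**Theorem 1 implies Theorem HMQ.** In the logarithmic case $\phi''+2y\phi'''=-3\phi''$. In the monomial case $\phi''+2y\phi'''=(2\beta-3)\phi''$. So (3) holds except for the monomial with $\beta=3/2$, which is excluded from (1) and lies outside the range of (2).

Both ranges of $\beta$ lie in $(9/7,5/3)$. On that interval
$$\frac{115}{188}+\frac{139\beta}{564}-\frac{11+3\beta}{16}=\frac{19(7\beta-9)}{2256}>0$$
and
$$\frac{2763}{3758}+\frac{304\beta}{1879}-\frac{11+3\beta}{16}=\frac{1435-773\beta}{30064}>0 .$$
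This gives (1) and (2), without the eight exceptions. In the logarithmic case $\phi$ does not depend on $\beta$, so the bounds are uniform in $\beta$. ∎

### The method and its sources

There are two simplifications.

First, we write $S$ as the integral of $g$ against a Poincaré series on $\mathrm{SL}_2(\mathbb R)$ and apply Cauchy–Schwarz (§3). This replaces the delta method, Voronoi summation and the analysis of Bessel functions. Unfolding Poincaré series is classical; see [CPS]. The point of view, which is to bound a twisted integral along a horocycle geometrically, is in the spirit of Venkatesh [V] and of Flaminio, Forni and Tanis [FFT].

Second, we follow [HMQ] in seeking cancellation in a dual double sum of length $T/N$, but we take it from a different source. The phase of that sum is a large separable term plus a smaller mixed term. To prove Theorem HMQ, its authors transform the sum repeatedly until the mixed term disappears. They use the oscillation of the mixed term only for the exceptional exponents $\beta=1+1/q$ of their Theorem 1.4. We instead absorb the separable term into arbitrary coefficients and take all the cancellation from the mixed term. One application of Cauchy–Schwarz and the second derivative test then suffice (§4). That step is the standard "Type II" argument, used for example for Piatetski-Shapiro primes in [HB].

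From now on, implied constants depend only on the data listed in Theorem 1.

## 2. Two classical estimates

These are the only estimates we quote.

**Stationary phase** ([H, Theorem 7.7.5]). Let $F$ be smooth and real on $[\frac14,4]$, with $|F''|\gg1$, and suppose that $F'(u_0)=0$ for some $u_0\in(\frac13,3)$. Let $b$ be smooth and supported in $[\frac12,2]$. Then, for real $Z$ with $|Z|\ge1$,
$$\int b(u)e(ZF(u))\,du=\frac{e(\pm\frac18)\,b(u_0)}{|ZF''(u_0)|^{1/2}}\,e(ZF(u_0))+O(|Z|^{-3/2}).\tag{4}$$
The sign is that of $ZF''$. The implied constant depends only on the lower bound for $|F''|$ and on upper bounds for finitely many derivatives of $F$ and $b$.

**The second derivative test** ([GK, Theorem 2.2], with partial summation). Let $M\ge1$. On an interval of length $O(M)$, let $f$ be real and smooth with $|f''|\asymp\Lambda>0$, and let $b$ be smooth with $b\ll1$ and $b'\ll1/M$. Then, summing over the integers in the interval,
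$$\sum_m b(m)e(f(m))\ll M\Lambda^{1/2}+\Lambda^{-1/2}.\tag{5}$$

## 3. Removing the modular form

Fix a smooth function $w\ge0$, supported in $[1,2]$ and not identically zero. Put
$$\Omega(u,\tau)=\iint w(r)\,w(s)\,w(ur+\tau/s)\,w(us)\,dr\,ds .$$
This is a fixed smooth function supported in $[\frac12,2]\times[-6,6]$. Also put
$$U_\epsilon(y)=y^{(k-1)/2}\iint (s+i\epsilon r)^{-k}\exp\Big(-\frac{2\pi y}{s(s+i\epsilon r)}\Big)w(r)w(s)\,dr\,ds .$$
This is smooth in $(\epsilon,y)\in\mathbb R\times(0,\infty)$, and $U_0(y)>0$. Hence there is a constant $K_0\ge6$ such that $|U_{1/K}|\gg1$ on $[1,2]$ for all $K\ge K_0$.

Let $K\ge K_0$ be a parameter. The function $V_1=V/U_{1/K}$, taken to be zero outside $[1,2]$, is smooth, and each of its derivatives is bounded uniformly in $K$. Define the $1$-periodic function
$$\Theta(x)=\sum_nV_1(n/N)\,e\big(T\phi(n/N)-nx\big).$$
For an integer $c\ne0$ and real numbers $\theta_1,\theta_2$, define
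$$I_c(\theta_1,\theta_2)=\int\Theta\Big(\theta_1+\frac uc\Big)\,\overline{\Theta\Big(\theta_2-\frac1{cu}\Big)}\;\Omega\Big(u,\frac{cK}N\Big)\,du .$$

**Lemma 2.** *We have*
$$|S|^2\ll KN+K\sum_{1\le|c|\le6N/K}\ \sup_{\theta_1,\theta_2}|I_c(\theta_1,\theta_2)| .$$

*Proof.* Let $G=\mathrm{SL}_2(\mathbb R)$, and let $\Gamma_\infty\subset\Gamma$ be the group of upper triangular unipotent integer matrices. An element of $G$ with bottom row $(r,s)$, $s\neq0$, can be written uniquely as
$$h=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1/s&0\\r&s\end{pmatrix}.$$
In these coordinates, left multiplication by $\gamma=\begin{pmatrix}a&*\\c&d\end{pmatrix}\in G$ is
$$(x,r,s)\longmapsto(\gamma x,\ ur+c/s,\ us),\qquad u=cx+d,\tag{6}$$
where $\gamma x$ denotes the Möbius action. The Jacobian is $u^{-2}\cdot u\cdot u=1$, so $dx\,dr\,ds$ is a Haar measure.

The usual lift $\tilde g(h)=(s+ir)^{-k}g(hi)$ is left $\Gamma$-invariant. It lies in $L^2(\Gamma\backslash G)$ because $g$ is a cusp form. Since $hi=x+i/(s(s+ir))$,
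$$\tilde g(h)=\sum_n\lambda(n)n^{(k-1)/2}(s+ir)^{-k}\exp\Big(-\frac{2\pi n}{s(s+ir)}\Big)e(nx).$$

Define a compactly supported function $\Psi$ on $\Gamma_\infty\backslash G$, and its Poincaré series $P$, by
$$\Psi(h)=\Theta(x)\,w\Big(\frac{Kr}{\sqrt N}\Big)\,w\Big(\frac s{\sqrt N}\Big),\qquad P(h)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\gamma h).$$
Here $\Psi=0$ when $s\le0$, and the sum defining $P$ is locally finite. We unfold, integrate over $x\in[0,1]$, and substitute
$$r\mapsto r\sqrt N/K,\qquad s\mapsto s\sqrt N.\tag{7}$$
This gives the exact identity
$$\int_{\Gamma\backslash G}\tilde g\,P=\int_{\Gamma_\infty\backslash G}\tilde g\,\Psi=\frac{\sqrt N}K\sum_n\lambda(n)\,e\big(T\phi(n/N)\big)\,V_1(n/N)\,U_{1/K}(n/N)=\frac{\sqrt N}K\,S .$$
Unfolding again, and using (6) and (7), we find
$$\int_{\Gamma\backslash G}|P|^2=\int_{\Gamma_\infty\backslash G}\Psi\,\overline P=\frac NK\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}E_\gamma,$$
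where
$$E_\gamma=\int_0^1\Theta(x)\,\overline{\Theta(\gamma x)}\;\Omega\Big(cx+d,\frac{cK}N\Big)\,dx .$$
By Cauchy–Schwarz, therefore, $|S|^2\ll K\sum_\gamma E_\gamma$.

A coset $\Gamma_\infty\gamma$ is determined by the bottom row $(c,d)$, and $E_\gamma=0$ unless $|c|\le6N/K$. For $c=0$, only $d=1$ contributes. Its contribution is $\Omega(1,0)\int_0^1|\Theta|^2\ll N$, by Parseval.

Now fix $c\ne0$. Multiplying $\gamma$ on the right by $\begin{pmatrix}1&j\\0&1\end{pmatrix}$, $j\in\mathbb Z$, replaces $d$ by $d+cj$. It also replaces $x$ by $x+j$ in the integrand of $E_\gamma$. So the terms with $d$ in a given class modulo $c$ combine into a single integral over $\mathbb R$. In that integral substitute $u=cx+d$, so that
$$x=-\frac dc+\frac uc,\qquad\gamma x=\frac ac-\frac1{cu}.$$
The integral becomes $|c|^{-1}I_c(-d/c,\,a/c)$. There are at most $|c|$ classes, and the lemma follows. ∎

## 4. A bilinear estimate

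Let $J$ be a fixed compact interval. Given $M\ge1$ and real numbers $\theta_1,\theta_2$, put
$$\mathcal X_i=J\cap\{(m+\theta_i)/M:\ m\in\mathbb Z\},\qquad i=1,2 .$$

**Lemma 3.** *Let $\Phi$ and $B$ be smooth functions on $J^2$, with $\Phi$ real and*
$$|\partial_\xi^2\partial_\eta\Phi(\xi,\eta)|\asymp1,\qquad B\ll1,\qquad\partial_\xi B\ll1 .$$
*Then, for $X\ge1$ and any complex numbers $p_\xi,q_\eta$ of modulus at most $1$,*
$$\Sigma:=\sum_{\xi\in\mathcal X_1}\sum_{\eta\in\mathcal X_2}p_\xi\,q_\eta\,B(\xi,\eta)\,e\big(X\Phi(\xi,\eta)\big)\ll M^{3/2}X^{1/6}+M^2X^{-1/6}.$$

*Proof.* If $X>M^3$, the trivial bound $\Sigma\ll M^2$ suffices. Otherwise put $H=MX^{-1/3}$, so that $1\le H\le M$. Split $\mathcal X_2$ into $O(M/H)$ blocks, each consisting of at most $H$ consecutive points. Cauchy–Schwarz over $\xi$ and over the blocks gives
$$|\Sigma|^2\ll\frac{M^2}H\sum_{\substack{\eta,\eta'\in\mathcal X_2\\|\eta-\eta'|\le H/M}}\bigg|\sum_{\xi\in\mathcal X_1}B(\xi,\eta)\overline{B(\xi,\eta')}\,e\big(X\Phi(\xi,\eta)-X\Phi(\xi,\eta')\big)\bigg| .$$

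Write $|\eta-\eta'|=\ell/M$ and $\xi=(m+\theta_1)/M$. If $\ell=0$, the inner sum is $O(M)$. If $\ell\ge1$, the mean value theorem shows that the second derivative of the phase with respect to $m$ has absolute value $\asymp X\ell/M^3=\ell/H^3$. By (5),
$$|\Sigma|^2\ll\frac{M^3}H\bigg(M+\sum_{1\le\ell\le H}\Big(\frac{M\ell^{1/2}}{H^{3/2}}+\frac{H^{3/2}}{\ell^{1/2}}\Big)\bigg)\ll\frac{M^3}H\,(M+H^2).$$
The right side equals $M^3X^{1/3}+M^4X^{-1/3}$. ∎

## 5. Estimating the integrals $I_c$

**Lemma 4.** *Assume (3), and suppose that $M=T/N$ exceeds a sufficiently large constant. Let $1\le|c|\le N$, and put $X=N/|c|$. Then, uniformly in $\theta_1$, $\theta_2$ and $K\ge K_0$,*
$$I_c(\theta_1,\theta_2)\ll(NT)^{1/2}X^{-1/3}+TX^{-2/3}.$$

*Proof.* **Step 1: Poisson summation.** Since $\phi''\neq0$, the function $\phi'$ has a smooth inverse $Y$, defined on the open interval $\phi'((0,\infty))$. Put
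$$\psi(\xi)=\xi Y(\xi)-\phi(Y(\xi)),\qquad J=\phi'\big([\tfrac12,3]\big).$$
Then $\psi'=Y$. Poisson summation gives
$$\Theta(x)=N\sum_{m\in\mathbb Z}R\Big(\frac{m+x}M\Big),\qquad R(\xi)=\int V_1(y)\,e\big(T(\phi(y)-\xi y)\big)\,dy .$$

For $\xi\in J$ we apply (4), with stationary point $Y(\xi)$. For $\xi\notin J$ we have $|\phi'(y)-\xi|\gg1+|\xi|$ on $[1,2]$, and we integrate by parts twice. In both cases
$$R(\xi)=T^{-1/2}A(\xi)\,e(-T\psi(\xi))+O\big(T^{-3/2}(1+|\xi|)^{-2}\big).$$
Here $A=e(\pm\frac18)V_1(Y)|\phi''(Y)|^{-1/2}$ has bounded derivatives and is supported in $\phi'([1,2])$. The main term is read as zero outside that interval. Summing over $m$, we get
$$\Theta(x)=\frac N{\sqrt T}\sum_mA\Big(\frac{m+x}M\Big)\,e\Big(-T\psi\Big(\frac{m+x}M\Big)\Big)+O(T^{-1/2}).\tag{8}$$

Insert (8) for both factors $\Theta$ in $I_c$. The main term of (8) is $O(T^{1/2})$, so the error terms contribute $O(1)$.

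Put $\delta=1/(cM)$, so that $T\delta=N/c$ and $|\delta|\le 1/M$. The arguments of $A$ and $\psi$ in the two factors are $\xi+\delta u$ and $\eta-\delta/u$, where $\xi\in(\mathbb Z+\theta_1)/M$ and $\eta\in(\mathbb Z+\theta_2)/M$. The support of $A$ lies in a fixed compact subset of the interior of $J$. So for large $M$, only $\xi,\eta\in J$ contribute. In the notation of §4,
$$I_c=\frac{N^2}T\sum_{\xi\in\mathcal X_1}\sum_{\eta\in\mathcal X_2}e(-T\psi(\xi))\,e(T\psi(\eta))\int b(u)\,e\Big(-\frac NcF(u)\Big)\,du+O(1),\tag{9}$$
where
$$b(u)=A(\xi+\delta u)\,\overline{A(\eta-\delta/u)}\;\Omega(u,cK/N)$$
and
$$\begin{aligned}F(u)&=\frac{\psi(\xi+\delta u)-\psi(\xi)}\delta+\frac{\psi(\eta)-\psi(\eta-\delta/u)}\delta\\&=\int_0^1\Big(u\,Y(\xi+v\delta u)+\frac1u\,Y(\eta-v\delta/u)\Big)\,dv .\end{aligned}$$

**Step 2: the stationary point.** Regard $\delta$ as a free real variable. The last formula shows that $F$ is a smooth function of
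$$(u,\xi,\eta,\delta)\in[\tfrac14,4]\times J^2\times[-\delta_0,\delta_0]$$
for some $\delta_0>0$. This function depends only on $\phi$. At $\delta=0$ it is
$$F(u)=uY(\xi)+Y(\eta)/u .$$
Since $\frac12\le Y\le3$ on $J$, at $\delta=0$ we have $F''>0$ on $[\frac14,4]$ and $F'(\frac13)<0<F'(3)$. By compactness, after decreasing $\delta_0$, these strict inequalities hold for all $|\delta|\le\delta_0$, and $F''\gg1$.

So $F$ has a unique stationary point $u_0\in(\frac13,3)$. By the implicit function theorem, $u_0$ and the stationary value
$$\Phi_\delta(\xi,\eta)=F(u_0)$$
are smooth functions of $(\xi,\eta,\delta)$. At $\delta=0$ we have $u_0=\sqrt{Y(\eta)/Y(\xi)}$, and hence
$$\Phi_0(\xi,\eta)=2\rho(\xi)\rho(\eta),\qquad\rho=\sqrt Y .$$

The function $\rho$ is the inverse of $\sigma(v)=\phi'(v^2)$, $v>0$. By (3), neither
$$\sigma'(v)=2v\phi''(v^2)\qquad\text{nor}\qquad\sigma''(v)=2\big(\phi''(v^2)+2v^2\phi'''(v^2)\big)$$
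vanishes. Therefore neither $\rho'=1/\sigma'(\rho)$ nor $\rho''=-\sigma''(\rho)/\sigma'(\rho)^3$ vanishes. It follows that
$$\partial_\xi^2\partial_\eta\Phi_0=2\rho''(\xi)\rho'(\eta)\neq0\qquad\text{on }J^2 .$$
By compactness again, after decreasing $\delta_0$ once more,
$$|\partial_\xi^2\partial_\eta\Phi_\delta|\asymp1\qquad\text{on }J^2,\text{ uniformly for }|\delta|\le\delta_0.\tag{10}$$
The constant $\delta_0$ depends only on $\phi$. We may assume $M\ge1/\delta_0$, so all of this applies to $\delta=1/(cM)$.

**Step 3: the bilinear sum.** The function $b$ is supported in $[\frac12,2]$ and has bounded derivatives. By (4), the integral in (9) equals
$$X^{-1/2}B(\xi,\eta)\,e\Big(-\frac Nc\,\Phi_\delta(\xi,\eta)\Big)+O(X^{-3/2}),\qquad B=e(\pm\tfrac18)\,b(u_0)\,F''(u_0)^{-1/2}.$$
We have $B\ll1$ and $\partial_\xi B\ll1$, because $A$, $\Omega$, $F$ and $u_0$ have bounded derivatives and $F''\gg1$.

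By (10), Lemma 3 applies with
$$p_\xi=e(-T\psi(\xi)),\qquad q_\eta=e(T\psi(\eta)),\qquad\Phi=-\operatorname{sgn}(c)\,\Phi_\delta .$$
We obtain
$$\begin{aligned}I_c&\ll\frac{N^2}T\Big(M^{3/2}X^{-1/3}+M^2X^{-2/3}+M^2X^{-3/2}\Big)+1\\&=(NT)^{1/2}X^{-1/3}+TX^{-2/3}+TX^{-3/2}+1 .\end{aligned}$$
Since $1\le X\le N\le T$, the last two terms are each at most $TX^{-2/3}$. ∎

## 6. Proof of Theorem 1

The theorem is trivial for bounded $N$, so let $N$ be large. Then $M=T/N\ge N^{2/7}$ is also large. Take
$$K=(NT)^{3/8},$$
which exceeds $K_0$.

The sum in Lemma 2 has at most $12N/K$ terms. In each of them $|c|\le N$ and $X=N/|c|\ge K/6$. Lemmas 2 and 4 therefore give
$$|S|^2\ll N\Big(K+(NT)^{1/2}K^{-1/3}+TK^{-2/3}\Big).$$
The second term in the bracket equals $K$. The third is at most $K$, because $T\le K^{5/3}=(NT)^{5/8}$ is equivalent to $T\le N^{5/3}$. Hence $|S|^2\ll N(NT)^{3/8}$, that is,
$$S\ll N^{11/16}\,T^{3/16}.\qquad∎$$

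**Remark.** If Lemma 3 is replaced by the trivial bound $\Sigma\ll M^2$, the same argument gives $|S|^2\ll N(K+TK^{-1/2})$. With $K=T^{2/3}$ this is the Weyl bound $S\ll N^{1/2}T^{1/3}$. So the whole gain beyond the Weyl barrier comes from Lemma 3. The two bounds agree at $T=N^{9/7}$, which explains the lower endpoint in Theorem 1.
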